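\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}

\title{The Cost of Beating the Greedy Algorithm\\ for the MaxCover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study how much time it takes to approximate MaxCover better than the
  greedy algorithm does. In this problem one chooses $K$ out of $m$ given
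  sets so that their union is as large as possible. The greedy algorithm
  has ratio $1-\frac1e+\Theta(\frac1K)$. Skowron and Faliszewski combined it
  with enumeration and obtained ratio $1-\frac1e+\delta$ at a cost of
  $m^{O(\delta K)}$. We prove that this trade-off is essentially optimal,
  also when $\delta$ is polynomially small. Under the Almost Exponential
  Time Hypothesis, for all $0<a<1$ and $\gamma>0$, no algorithm achieves
  ratio $1-\frac1e+K^{-a}$ in time $2^{\poly(K)}|I|^{O(K^{1-a-\gamma})}$ on
  instances $I$. In particular, the best polynomial-time ratio is
  $1-\frac1e+K^{-1+o(1)}$. Thus the greedy algorithm is nearly optimal in
  its second-order term as well. The proof rests on an agreement theorem for
  affine subspaces with a nearly optimal threshold, and on a tree-shaped
  replacement for Feige's partition systems. We also obtain a tight
  trade-off for binary constraint satisfaction, and second-order lower
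  bounds for $K$-median and $K$-means.
\end{abstract}

\section{Introduction}

We study the trade-off between running time and approximation ratio for the
MaxCover problem. An instance $I$ consists of a set $N$ of elements, a family
$\calS$ of $m$ subsets of $N$, and a budget $K$. We look for $K$ members of
$\calS$ with the largest union. The greedy algorithm achieves ratio
$1-(1-\frac1K)^K=1-\frac1e+\Theta(\frac1K)$~\cite{NWF}, and Feige~\cite{Feige}
showed that it is NP-hard to improve the constant $1-\frac1e$. Skowron and
Faliszewski~\cite{SF} asked what can be gained by allowing more time. For
unrestricted instances, their best algorithm tries all choices for a part of
the solution and completes each choice greedily. It reaches ratio
$1-\frac1e+\delta$ in time $m^{\lceil e\delta K\rceil}\poly(|I|)$.

We ask whether $\delta K$ is the right exponent. The running-time lower bounds
that we know of treat $\delta$ as a constant. They leave room for an exponent
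of $\delta^2K$, and even for a polynomial-time algorithm with ratio
$1-\frac1e+K^{-1/2}$. Indeed, we explain in Section~\ref{sec:tree} why the
standard reduction to MaxCover should not be expected to exclude either.

Our main result, Theorem~\ref{thm:main}, shows that the exponent is right up
to a factor of $K^{o(1)}$. For all constants $0<a<1$ and $\gamma>0$,
\[
  \text{ratio}\quad 1-\tfrac1e+K^{-a}\quad
  \text{cannot be achieved in time}\quad
  2^{\poly(K)}\,|I|^{O(K^{1-a-\gamma})},
\]
whereas time $|I|^{O(K^{1-a})}$ suffices. This holds even if some $K$ of the
sets are promised to partition $N$. Taking $a$ close to $1$ shows that no
polynomial-time algorithm achieves ratio $1-\frac1e+K^{-1+\gamma}$.

The lower bound comes from an unconditional, deterministic reduction from
3SAT. Earlier work on this subject relied on the Exponential Time Hypothesis
(ETH) or on its gap version. A refutation of ETH was announced in October
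2026~\cite{OpenAI} (see also~\cite{MIT}), and we use neither hypothesis. We
assume only Almost ETH, which says that 3SAT needs time $2^{L^{1-o(1)}}$ on
formulas of size $L$. This is why our bound allows a factor $2^{\poly(K)}$
rather than an arbitrary function of $K$. The FPT approximation algorithms
of~\cite{SF,CGKLL} stay within this factor. We do not settle the case of an
arbitrary function.

The reduction distributes the variables of a formula among $K$ players. Each
set of the MaxCover instance stands for an assignment to the variables of one
player. In Section~\ref{sec:agreement} we prove an agreement theorem, which
turns a very small amount of agreement among such assignments into almost
perfect consistency. In Section~\ref{sec:formulas} we apply it to formulas. In
Section~\ref{sec:tree} we build the set system, and in
Section~\ref{sec:bounds} we derive the lower bounds.

\subsection{Motivation}

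MaxCover is the winner-determination problem for the Chamberlin--Courant rule
with approval ballots~\cite{CC,SF}. The elements are voters, the sets are
candidates, and $K$ is the number of seats. The natural unit of accuracy here
is the \emph{quota} of $|N|/K$ voters that corresponds to one seat. Suppose
that some committee represents everybody. The algorithm of~\cite{SF} then
represents $q$ quotas more than a $1-\frac1e$ fraction of the voters, at a
cost of $m^{O(q)}$. Hardness results for constant $\delta$ apply only when $q$
is proportional to the size of the committee. Our theorem shows that the
exponent has to be $q^{1-o(1)}$ whenever $q$ is a fixed power of $K$.

\section{Preliminaries}\label{sec:prelims}

We write $[r]$ for $\{1,\ldots,r\}$ and $|I|$ for the encoding length of an
instance $I$. Logarithms are binary. Random choices are uniform and
independent unless we say otherwise.

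\begin{definition}
  In the MaxCover problem the input is a triple $I=(N,\calS,K)$, where
  $\calS$ is a family of $m$ subsets of $N$. A solution is a subfamily of at
  most $K$ sets, and its value is the size of their union. An algorithm has
  ratio $\beta(K)$ if, for all sufficiently large $K$, it returns a solution
  whose value is at least $\beta(K)$ times the optimum.
\end{definition}

Our hypothesis is due to Manurangsi. We use the formulation of Karthik and
Minzer~\cite{KM}.

\begin{definition}[Almost ETH]
  There is no $\varepsilon>0$ for which satisfiability of 3-CNF formulas with
  $L$ variables and $O(L)$ clauses can be decided in time
  $O(2^{L^{1-\varepsilon}})$.
\end{definition}

We use two known theorems. The first is the upper bound that we match.

\begin{theorem}[Skowron and Faliszewski~\cite{SF}]\label{thm:upper}
  For each integer $q$ with $0\le q\le K$, MaxCover can be approximated with
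  ratio $1-\frac1e+\frac{q}{eK}$ in time $m^{q}\poly(|I|)$.
\end{theorem}

The second is the PCP theorem with quasi-linear size~\cite{BS,Dinur}, combined
with the standard reduction to bounded occurrences~\cite{PY}. The lower bound
on the number of clauses is obtained by taking disjoint copies.

\begin{theorem}\label{thm:pcp}
  There are constants $\Delta$ and $\zeta>0$ and a polynomial-time algorithm
  that maps a 3-CNF formula $\calF_0$ with $L$ clauses to a 3-CNF formula
  $\calF$ with between $L$ and $L\cdot\polylog(L)$ clauses. Each variable of
  $\calF$ occurs in at least one and at most $\Delta$ clauses. If $\calF_0$
  is satisfiable then so is $\calF$. Otherwise every assignment violates at
  least a $\zeta$ fraction of the clauses of $\calF$.
\end{theorem}

\paragraph{Players and flats.}
In Sections~\ref{sec:agreement}--\ref{sec:tree} the integers $h\ge1$ and
$k\ge h+7$ are fixed, and hidden constants may depend on them. The growing
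parameter is a prime $b$. We put
\[
  \F=\F_b,\qquad K=b^k,\qquad t=b^h,\qquad d=h+3 .
\]
The $K$ points of $\F^k$ are called \emph{players}. A \emph{$j$-flat} is an
affine map $\varphi\colon\F^j\to\F^k$, not necessarily injective. The points
of its domain are its \emph{positions}, and $[\varphi]$ denotes its image.
Every position of a random flat holds a random player. More generally,
composing a random flat with a fixed injective affine map gives a random flat.

We identify a $j$-flat with the tuple of the $j+1$ players that it puts at the
origin and at the unit vectors. A random flat is then a tuple of independent
random players. A subtuple is the restriction of the flat to the affine
subspace spanned by the corresponding positions. For a flat $W$ and a player
$z$, the \emph{cone} $(W,z)$ is obtained by appending $z$ to the tuple $W$.
The positions of $W$ form a hyperplane of the cone, called its \emph{base}.
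The position of the appended entry is its \emph{apex}.

\begin{definition}
  A \emph{local system} gives each player $i$ a set $R_i$ of Boolean
  variables and a collection of assignments to $R_i$, called the \emph{items}
  of $i$. Each item $y$ belongs to a single player, its \emph{owner} $o(y)$.
  For a flat $\varphi$, let $R_\varphi=\bigcap_{i\in[\varphi]}R_i$. Two items
  are \emph{$\varphi$-equivalent} if their owners lie in $[\varphi]$ and the
  items agree on $R_\varphi$.
\end{definition}

Larger groups of players share fewer variables. Hence, if
$[\varphi']\subseteq[\varphi]$, then $\varphi'$-equivalent items are
$\varphi$-equivalent. We refer to this fact as \emph{monotonicity}.

\begin{definition}\label{def:scattered}
  Fix a set $Y$ of items. An \emph{occurrence} in a flat $\varphi$ is a pair
  $(x,y)$ with $y\in Y$ and $\varphi(x)=o(y)$. The $\varphi$-equivalence of
  items partitions the occurrences into \emph{classes}. The \emph{surplus}
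  $s(C)$ of a class $C$ is $|C|$ minus the largest number of members of $C$
  that share a position. The surplus $s(\varphi)$ of a flat is the sum of the
  surpluses of its classes. We call $Y$ \emph{scattered} if, for each
  $j\in[h]$, a random $j$-flat satisfies
  \[
    \Ex s(\varphi)<b^{2j-h-2}.
  \]
\end{definition}

The set $Y$ may contain many items of one player and none of another. We have
to allow this, because a MaxCover solution is free to choose its sets so.

\section{Related Work}\label{sec:related}

Nemhauser and Wolsey~\cite{NW} proved that enumeration followed by the greedy
algorithm is optimal for monotone submodular functions given by a value
oracle. Their argument counts oracle queries and does not apply to explicitly
given set systems. Theorem~\ref{thm:main} is an analogue of their result for
explicit instances, with a loss of $K^{o(1)}$ in the exponent.

For constant $\delta$ much is known. Under Gap-ETH, Cohen-Addad et
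al.~\cite{CGKLL} excluded FPT algorithms with ratio $1-\frac1e+\delta$, and
Manurangsi~\cite{Man} excluded time $f(K)|I|^{o(K)}$. Guruswami et
al.~\cite{GLRSW} and Bafna, Karthik, and Minzer~\cite{BKM} obtained nearly
linear exponents for constant gaps under ETH. Karthik, Lee, and
Manurangsi~\cite{KLM} showed that W[1]-hardness for a constant gap is
equivalent, under randomized Turing reductions, to the Parameterized
Inapproximability Hypothesis. Under Almost ETH, Karthik and Minzer~\cite{KM}
gave a $2^{m^{1-o(1)}}$ lower bound for constant $\delta$ and $K=\Theta(m)$.
Replacing their sets by unions of many sets yields the constant-$\delta$ case
of our theorem, so we claim no novelty for that case. Our contribution is the
dependence on $\delta$.

The closest proofs are those of Dinur and Manurangsi~\cite{DM} and of
Manurangsi~\cite{Man}. From them, and from Chalermsook et al.~\cite{CCK}, we
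take the plan of giving each player a part of a PCP and decoding through an
agreement theorem. Dinur and Manurangsi obtained a gap of $K^{1-o(1)}$ for
binary constraint satisfaction with $K$ variables. Their test compares two
players on everything that these two share. For MaxCover, two players have to
be compared on the much smaller part that a whole group shares. Manurangsi
did this for groups of constant size. Our groups have polynomial size, and we
need a threshold that is nearly optimal for all group sizes at once.

Several other ideas have precedents. Subspaces were used to derandomize
agreement tests by Impagliazzo, Kabanets, and Wigderson~\cite{IKW}. Dinur and
Meir~\cite{DMeir} combined them with de~Bruijn graphs, whose paths are the
sliding windows that we use. Decoding through cones with a fixed apex is
familiar from the study of coboundary expansion~\cite{Gromov}. The doubling
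argument in Section~\ref{sec:agreement} is the one behind Bor\r{u}vka's
algorithm. Finally, our tree of height one is essentially Feige's partition
system~\cite{Feige}.

\section{An Agreement Theorem for Flats}\label{sec:agreement}

In this section we show that if a set of items is not scattered, then one can
select an item in almost every $d$-flat so that almost all selections are
consistent. We first say what consistency means.

\begin{definition}
  Let $W$ and $W'$ be $d$-flats, and let $Z$ be a tuple of $b^2$ players. The
  concatenation $WW'$ has $2d+2$ entries, and so it has $d+1$ windows of
  $d+2$ consecutive entries. The \emph{bridge} of $(W,W',Z)$ consists of the
  $(d+2)$-flats $(V,z)$, where $V$ is such a window and $z$ is an entry of
  $Z$. Two items of $Y$ are \emph{linked} by the bridge if they are the ends
  of a sequence of items of $Y$ in which every two consecutive items are
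  $\varphi$-equivalent for some flat $\varphi$ of the bridge.
\end{definition}

A \emph{selector} is a partial map $\iota$ from $d$-flats to $Y$ such that
$o(\iota(W))\in[W]$ whenever $\iota(W)$ is defined.

\begin{theorem}\label{thm:agreement}
  Let $Y$ be a set of at most $K$ items that is not scattered. Then there are
  selectors $\iota$ and $\iota'$ such that, for random $W$, $W'$, and $Z$,
  with probability $1-O(\frac{\log b}{b})$ the items $\iota(W)$ and
  $\iota'(W')$ are defined and are linked by the bridge of $(W,W',Z)$.
\end{theorem}

We need a standard sampling property of subspaces. We prove it in the form in
which we use it.

\begin{lemma}\label{lem:variance}
  Let $1\le j\le r$ and $f\colon\F^{k\times j}\to[0,1]$. For
  $A\in\F^{k\times r}$ put $g(A)=\Ex_B f(AB)$, where $B$ is a random
  $r\times j$ matrix of rank $j$. Then $\Ex g=\Ex f$ and
  $\Var(g)\le b^{j-r}\Ex f$.
\end{lemma}
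\begin{proof}
  For each fixed $B$ and random $A$, the product $AB$ is uniform. Hence
  $\Ex g=\Ex f$. Write
  $f(D)=\sum_{\Lambda}\hat f(\Lambda)\chi(\mathrm{tr}(D\Lambda))$, where
  $\chi$ is a nontrivial additive character of $\F$ and $\Lambda$ ranges over
  $\F^{j\times k}$. Since $B\Lambda=0$ only for $\Lambda=0$, orthogonality of
  characters gives
  \[
    \Var(g)=\sum_{\Lambda,\Lambda'\ne0}\hat f(\Lambda)
    \overline{\hat f(\Lambda')}\,p(\Lambda,\Lambda'),
    \qquad p(\Lambda,\Lambda')=\Pr_{B,B'}[B\Lambda=B'\Lambda'].
  \]
  The matrix $p$ is symmetric. For $\Lambda\ne0$, the sum
  $\sum_{\Lambda'}p(\Lambda,\Lambda')$ is the probability that all columns of
  $B\Lambda$ lie in the column space of $B'$. One of these columns is
  nonzero, so the probability is at most $\frac{b^j-1}{b^r-1}\le b^{j-r}$.
  Using $2|uv|\le|u|^2+|v|^2$ and Parseval's identity, we get
  $\Var(g)\le b^{j-r}\Ex f^2\le b^{j-r}\Ex f$.
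\end{proof}

Intuitively, the selectors work as follows. We fix one item $y$, and in each
flat $W$ we select an item that is equivalent to $y$ in the cone $(W,o(y))$.
Any two selections are then connected through $y$. This is not enough, because
the owner of $y$ usually does not lie in the bridge. We show that the random
cones over the entries of $Z$ already make almost all the connections that the
cone over $o(y)$ would make.

\begin{proof}[Proof of Theorem~\ref{thm:agreement}]
  Fix $j\in[h]$ such that a random $j$-flat has
  $\Ex s(\varphi)\ge\theta b^j$, where $\theta=b^{j-h-2}$. Since $d=h+3$, we
  have
  \begin{equation}\label{eq:theta}
    b^{j-(d+1)}=\theta/b^2 .
  \end{equation}

  \emph{Step 1: a core of well-connected items.}
  For a $j$-flat $\varphi$, join two occurrences by an edge if they lie in
  the same class and have different positions. Let $\mu_\varphi(e,e')$ be the
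  probability that a random maximum matching of this graph contains
  $\{e,e'\}$. We set it to zero if $e$ or $e'$ is not an occurrence. The
  function $\mu_\varphi$ is symmetric, has row sums at most $1$, and is
  preserved by affine changes of coordinates in the domain of $\varphi$. The
  unmatched members of a class all share a position, so
  $\sum_{e,e'}\mu_\varphi(e,e')\ge s(\varphi)$. Put
  \[
    w(y,y')=\Ex_\varphi\sum_{x,x'}\mu_\varphi\bigl((x,y),(x',y')\bigr).
  \]
  Then $w$ is symmetric and $\sum_{y,y'\in Y}w(y,y')\ge\theta b^j$.

  Start with $X=Y$, and repeatedly delete an item $y$ with
  $\sum_{y'\in X}w(y,y')<\theta b^j/(2K)$. Each deletion lowers the total
  weight by less than $\theta b^j/K$. As $|Y|\le K$, the process stops with
  $X\ne\emptyset$. \emph{From now on we consider only occurrences of items
  from $X$, and we restrict all classes to these occurrences.} The functions
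  $\mu_\varphi$ remain as defined above.

  For $y\in X$ and $D\in\F^{k\times j}$, let
  $f_y(D)=\sum_{e'}\mu_\varphi((0,y),e')$, where $\varphi(x)=o(y)+Dx$. This
  number lies in $[0,1]$. Each of the $b^j$ positions of a random $j$-flat
  holds $o(y)$ with probability $1/K$, independently of the linear part of
  the flat. Hence $\sum_{y'\in X}w(y,y')=\frac{b^j}{K}\Ex f_y$, and so
  \begin{equation}\label{eq:core}
    \Ex f_y\ge\theta/2\qquad\text{for every }y\in X.
  \end{equation}

  \emph{Step 2: selecting an item in a flat.}
  Let $\Phi$ be a random $(d+1)$-flat, and let $A$ be its linear part. Call
  an occurrence $(x,y)$ in $\Phi$ \emph{good} if $\Ex_Bf_y(AB)\ge\theta/4$,
  where $B$ is a random $(d+1)\times j$ matrix of rank $j$. Conditioned on
  $\Phi(x)=o(y)$, the matrix $A$ is uniform. By Lemma~\ref{lem:variance},
  Chebyshev's inequality, \eqref{eq:theta}, and~\eqref{eq:core}, the
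  occurrence then fails to be good with probability at most $8/b^2$.

  Suppose that a class $C$ of $\Phi$ has $c_x$ good members at position $x$.
  Consider the $j$-flat $v\mapsto\Phi(x+Bv)$. By monotonicity, it matches
  these members only with members of $C$, and each of those receives total
  weight at most $1$. Thus the sum of $f_y(AB)$ over the $c_x$ good members
  is at most the number of members of $C$ at positions $x+Bv$ with $v\ne0$.
  A fixed position other than $x$ has this form with probability at most
  $b^{j-(d+1)}$. Averaging over $B$ gives $c_x\theta/4\le b^{j-(d+1)}|C|$,
  that is,
  \begin{equation}\label{eq:spread}
    c_x\le 4|C|/b^2 .
  \end{equation}

  Let $H$ be a random affine hyperplane of $\F^{d+1}$. Call $C$ \emph{thin}
  if fewer than $|C|/(4b)$ of its members have their positions in $H$.
  Suppose that $C$ has $G\ge|C|/2$ good members. Each position lies in $H$
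  with probability $1/b$, and two distinct positions do so with probability
  at most $1/b^2$. So the number of good members in $H$ has mean $G/b$ and,
  by~\eqref{eq:spread}, variance at most
  $\frac1b\sum_xc_x^2\le8G^2/b^3$. By Chebyshev's inequality, $C$ is thin
  with probability at most $32/b$. The total size of the remaining classes is
  at most twice the number of occurrences that are not good. The expected
  number of occurrences in $\Phi$ is $b^{d+1}|X|/K$. Therefore the expected
  number of occurrences in thin classes is at most
  \begin{equation}\label{eq:thin}
    \Bigl(\frac{32}{b}+\frac{16}{b^2}\Bigr)\frac{b^{d+1}|X|}{K}.
  \end{equation}
  The distribution of $\Phi$ is invariant under affine changes of
  coordinates, so the same bound holds for every fixed hyperplane $H$.

  For $y\in X$ and a $d$-flat $W$, we now define a random occurrence
  $\sel_y(W)$ in $W$. Take the cone $(W,o(y))$, and let $C$ be the class of
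  the occurrence of $y$ at the apex. If $C$ is thin with respect to the base,
  then $\sel_y(W)$ is undefined. Otherwise it is a random one of the members
  of $C$ that lie in the base.

  Apply~\eqref{eq:thin} with $H$ equal to the base. The affine bijections
  that fix $H$ pointwise act transitively on the $b^{d+1}-b^d$ positions
  outside $H$. Hence each of these positions contributes to the expectation
  as much as the apex does, namely
  $\frac1K\sum_{y\in X}\Pr_W[\sel_y(W)\text{ is undefined}]$. It follows that
  \begin{equation}\label{eq:defined}
    \Pr_{y\in X,\,W}[\sel_y(W)\text{ is undefined}]=O(1/b).
  \end{equation}

  \emph{Step 3: selections in neighboring flats.}
  Fix a $(d+1)$-flat $V$. Let $W_0$ and $W_1$ be obtained from $V$ by
  deleting its last and its first entry, respectively. For a player $z$ and
  occurrences $e,e'$ in $V$, define
  \[
    M_z(e,e')=\sum_{(x,y)}\Pr[\sel_y(W_0)=e]\cdot\Pr[\sel_y(W_1)=e'],
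  \]
  where the sum is over the occurrences in the cone $(V,z)$ that lie outside
  its base. This weight has three properties.
  \begin{enumerate}
  \item[(a)] If $M_z(e,e')>0$, then the items of $e$ and $e'$ are
    $(V,z)$-equivalent. Indeed, for some $y$ in the sum they are equivalent
    to $y$ in $(W_0,o(y))$ and in $(W_1,o(y))$, respectively. The images of
    both these cones lie in $[(V,z)]$, so monotonicity applies.
  \item[(b)] All row sums and column sums of $M_z$ are at most $4b^2$. To see
    this, note that the positions of $W_0$ have codimension two in $(V,z)$.
    They lie in $b+1$ hyperplanes, one of which is the base. The other $b$
    hyperplanes cover all positions outside the base. Let $\Pi$ be one of
    them, and consider an occurrence $(x,y)$ from the sum with $x\in\Pi$. Up
    to a change of coordinates that fixes the positions of $W_0$, the
    restriction of $(V,z)$ to $\Pi$ is the cone $(W_0,o(y))$ with apex $x$.
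    So $(x,y)$ contributes to the row of $e$ only if it belongs to the class
    $C$ of $e$ in this restriction and $C$ is not thin. In that case it
    contributes at most $4b/|C|$. Thus $\Pi$ contributes at most $4b$ in
    total. The argument for columns uses $W_1$ in the same way.
  \item[(c)] For random $z$, every position outside the base holds a random
    player. Therefore, with independent selections in $W_0$ and $W_1$,
    \[
      \Ex_zM_z(e,e')=(b-1)\frac{b^{d+1}|X|}{K}
      \Pr_{y\in X}[\sel_y(W_0)=e\text{ and }\sel_y(W_1)=e'].
    \]
  \end{enumerate}

  We partition the occurrences in $V$ into \emph{clusters}, starting from
  singletons. There are $b^2$ rounds. In round $l$ we draw the $l$-th entry
  $z$ of $Z$, and we merge any clusters that contain occurrences of
  $(V,z)$-equivalent items. Let $\cut_l$ be the sum of $\Ex_zM_z(e,e')$ over
  the pairs $(e,e')$ that lie in different clusters after $l$ rounds. This
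  quantity does not increase with $l$.

  Consider the potential $\sum_e\log|\text{cluster of }e|$. If $V$ has $\nu$
  occurrences, then the potential stays between $0$ and $\nu\log(b^{d+1}K)$.
  Suppose that round $l+1$ draws $z$. Charge the weight $M_z(e,e')$ of each
  pair from different clusters to the member whose cluster is smaller,
  breaking ties arbitrarily. By~(a), the cluster of every occurrence with
  positive charge at least doubles in this round. By~(b), no occurrence is
  charged more than $8b^2$. So the potential grows by at least
  $\cut_l/(8b^2)$ in expectation. Summing over the $b^2$ rounds gives
  \[
    \Ex_Z\cut_{b^2}\le8\nu\log(b^{d+1}K).
  \]
  For random $V$ we have $\Ex\nu=b^{d+1}|X|/K$. Together with~(c), this
  yields
  \begin{equation}\label{eq:step}
    \Pr_{y\in X,\,V,\,Z}\left[\begin{array}{c}
      \sel_y(W_0)\text{ and }\sel_y(W_1)\text{ are defined}\\
      \text{and lie in different final clusters}\end{array}\right]
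    \le\frac{8\log(b^{d+1}K)}{b-1}=O\Bigl(\frac{\log b}{b}\Bigr).
  \end{equation}

  \emph{Step 4: crossing the bridge.}
  Draw $y\in X$, $W$, $W'$, and $Z$. Apply $\sel_y$ independently to each of
  the $d+2$ windows of $d+1$ consecutive entries of $WW'$. The first window
  is $W$ and the last is $W'$. Every two consecutive windows arise from a
  random $(d+1)$-flat $V$ as in Step~3, and the cones $(V,z)$ used there
  belong to the bridge. By~\eqref{eq:defined}, \eqref{eq:step}, and the union
  bound, with probability $1-O(\frac{\log b}b)$ all selections are defined
  and the items of every two consecutive ones are linked. In that case the
  items selected in $W$ and in $W'$ are linked too. By averaging, we can fix
  $y$, the selections made in all possible first windows, and the selections
  made in all possible last windows, without lowering the probability of this
  last event. This gives $\iota$ and $\iota'$.
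\end{proof}

\section{From Formulas to Local Systems}\label{sec:formulas}

We now give each variable and each clause of a formula a $d$-flat. A variable
is made known to all players on the bridges that lead to its clauses. There
are too many tuples $Z$ to use all of them, so we first pick a short list of
representative ones.

\begin{theorem}\label{thm:system}
  There are constants $b_0$ and $\varepsilon_0>0$, depending on $h$ and $k$,
  and a deterministic algorithm with the following properties. Given a 3-CNF
  formula $\calF_0$ with $L$ clauses and a prime $b$ with
  $b_0\le b\le L^{\varepsilon_0}$, it runs in time $2^{O(\ell)}$, where
  \[
    \ell=\frac{L\cdot\polylog(L)}{b^{k-h-7}},
  \]
  and lists a local system on at most $L\cdot\polylog(L)$ variables.
  \begin{enumerate}
  \item If $\calF_0$ is satisfiable, then there is an assignment whose
    restriction to $R_i$ is an item of $i$, for every player $i$.
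  \item Otherwise, every set of at most $K$ items is scattered.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A \emph{scenario} consists of a graph on the vertex set $[K]$ for each of
  the $K^{d+3}$ flats of dimension $d+2$, together with two partial maps
  $\iota,\iota'$ from $d$-flats to $[K]$. There are at most $2^{2K^{d+5}}$
  scenarios. A scenario \emph{succeeds} on $(W,W',Z)$ if $\iota(W)$ and
  $\iota'(W')$ are defined and are connected in the union of the graphs of
  the flats of the bridge. Otherwise it \emph{fails}.

  For $\tau\in\F^k$, let $Z+\tau$ be the tuple $Z$ with $\tau$ added to every
  entry. Given a scenario, let $p(Z)$ be the probability that it fails on
  $(W,W',Z+\tau)$ for random $W$, $W'$, and $\tau$. Draw $T=K^{d+8}$ tuples
  $Z_1,\ldots,Z_T$. By Hoeffding's inequality, the bound
  \begin{equation}\label{eq:list}
    \frac1T\sum_{l=1}^Tp(Z_l)\le\Ex_Zp(Z)+\frac1K
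  \end{equation}
  is violated with probability at most $\exp(-2K^{d+6})$. So some list
  satisfies~\eqref{eq:list} for all scenarios at once. We find one by
  exhaustive search in time $2^{\poly(K)}$.

  Let $\Omega$ be the set of all quadruples $\omega=(W,W',l,\tau)$ with
  $l\in[T]$. Then $|\Omega|=\poly(K)$. The bridge of $\omega$ is that of
  $(W,W',Z_l+\tau)$, and $P(\omega)$ is the union of the images of its flats.
  We have
  \[
    [W]\cup[W']\subseteq P(\omega)\qquad\text{and}\qquad
    |P(\omega)|\le(d+1)\,b^2\,b^{d+2}=O(b^{h+7}).
  \]
  Translating $W$, $W'$, and $\tau$ by one vector translates $P(\omega)$ by
  that vector. Hence all players lie in equally many of the sets $P(\omega)$,
  namely in an $O(b^{h+7}/K)$ fraction of them.

  Let $\calF$ be the formula from Theorem~\ref{thm:pcp}. An \emph{incidence}
  is a pair $(v,c)$ of a variable and a clause of $\calF$ that contains it.
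  Let $E$ be the number of incidences, so $L\le E\le L\cdot\polylog(L)$. We
  choose a $d$-flat $W_v$ for each variable, a $d$-flat $W'_c$ for each
  clause, and a pair $(l,\tau)$ for each incidence. This gives each incidence
  a quadruple $\omega_{v,c}=(W_v,W'_c,l,\tau)$. Let $E_\omega$ be the number
  of incidences that receive $\omega$. We require that
  \begin{equation}\label{eq:balanced}
    E_\omega\le2E/|\Omega|\qquad\text{for every }\omega\in\Omega.
  \end{equation}
  If the choices are random, then each $\omega_{v,c}$ is uniform, and two
  quadruples are independent unless their incidences share a variable or a
  clause. Hence $\sum_\omega(E_\omega-E/|\Omega|)^2$ has expectation at most
  $(\Delta+3)E$. The method of conditional expectations finds, in polynomial
  time, choices that attain this bound. For small $\varepsilon_0$ we have
  $E\ge(\Delta+3)|\Omega|^2$, and then~\eqref{eq:balanced} follows.

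  We can now define the local system. The set $R_i$ contains the variable $v$
  if $i\in P(\omega_{v,c})$ for some incidence $(v,c)$. In particular, if
  $i\in[W'_c]$, then $R_i$ contains all variables of $c$. The items of $i$ are
  the assignments to $R_i$ that satisfy every clause $c$ with $i\in[W'_c]$.
  By~\eqref{eq:balanced}, $|R_i|=O(Eb^{h+7}/K)=O(\ell)$. For small
  $\varepsilon_0$, the exponent $\poly(K)$ of the exhaustive search is at most
  $L/K\le\ell$. So the whole construction takes time $2^{O(\ell)}$.

  A satisfying assignment of $\calF$ proves the first claim. For the second,
  suppose that some set $Y$ of at most $K$ items is not scattered. Number its
  items by members of $[K]$. The equivalence relations of the $(d+2)$-flats,
  together with the selectors from Theorem~\ref{thm:agreement}, form a
  scenario with $\Ex_Zp(Z)=O(\frac{\log b}b)$. By~\eqref{eq:list}
  and~\eqref{eq:balanced}, it fails on the bridges of only an
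  $O(\frac{\log b}b)$ fraction of the incidences.

  Give each variable $v$ the value that it has in the item $\iota(W_v)$, or
  an arbitrary value if this item is undefined. Suppose that the scenario
  succeeds for the incidence $(v,c)$. We have $v\in R_\varphi$ for every flat
  $\varphi$ of its bridge, so the linked items $\iota(W_v)$ and
  $\iota'(W'_c)$ give $v$ the same value. The item $\iota'(W'_c)$ satisfies
  $c$, because its owner lies in $[W'_c]$. Thus a clause is violated only if
  the scenario fails for one of its incidences. This happens for an
  $O(\frac{\log b}b)$ fraction of the clauses, which is less than $\zeta$ if
  $b_0$ is large. Hence $\calF_0$ is satisfiable.
\end{proof}

\section{From Local Systems to MaxCover}\label{sec:tree}

We begin with an informal explanation, which the proofs do not use. In Feige's
reduction~\cite{Feige}, a group of players is compared on a single label. If
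they all agree, then their sets partition a part of the universe. If they all
disagree, then their sets behave independently. For the independent case to be
within $\delta$ of $1-\frac1e$, the groups need about $1/\delta$ members. Then
about $\delta^2K$ players already meet a $\delta$ fraction of the groups. One
can guess the sets of these players and let everybody else agree with them,
which gains about $\delta$. So such instances should not be harder than
$m^{O(\delta^2K)}$.

We therefore arrange each group as a tree. Smaller subtrees share more
variables and are compared on longer labels. Agreement near the root is easy
to obtain, but it gains very little unless it continues toward the leaves. The
next lemma bounds the gain at one node. We use the convention $0^0=1$.

\begin{lemma}\label{lem:node}
  Let $0<\xi\le1/b$, let $c_1\ge\cdots\ge c_b\ge0$ be integers with sum $c$,
  and let $r=c-c_1$. Then
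  \[
    \frac1b\sum_{l=1}^b(1-b\xi)^{c_l}\ \ge\ (1-\xi)^c-2r(b\xi)^2 .
  \]
\end{lemma}
\begin{proof}
  Put $J(\nu)=\frac1b(1-b\xi)^\nu+1-\frac1b$. For $\nu=0$ and for $\nu\ge1$,
  convexity of $u\mapsto u^\nu$ gives $J(\nu)\ge(1-\xi)^\nu$. This settles the
  case $r=0$. Let $r\ge1$. We may assume that $b\xi<1$, as otherwise the
  right-hand side is negative.

  Put $\kappa=1-(b\xi)^2$. From $(1-\xi)^b\le1/(1+b\xi)$ we get
  $1-b\xi\ge\kappa(1-\xi)^b$. For $0<\nu<1$, the AM--GM inequality gives
  $J(\nu)\ge(1-b\xi)^{\nu/b}\ge\kappa(1-\xi)^\nu$. Hence
  $J(\nu)\ge\kappa(1-\xi)^\nu$ for all $\nu\ge0$.

  Let $\rho=r/(b-1)$, and note that $\rho\le c_1$ and $\rho\le r$. We apply
  the AM--GM inequality to the terms with $l\ge2$ and obtain
  \[
    \frac1b\sum_{l=1}^b(1-b\xi)^{c_l}\ge(1-b\xi)^\rho J(c_1-\rho)
    \ge\kappa^{\rho+1}(1-\xi)^{b\rho+c_1-\rho}\ge\kappa^{2r}(1-\xi)^c .
  \]
  The claim follows because $\kappa^{2r}\ge1-2r(b\xi)^2$.
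\end{proof}

\begin{theorem}\label{thm:tree}
  Given a local system on at most $E$ variables, one can construct a MaxCover
  instance with budget $K$, with one set $S_y$ for each item $y$, and with
  $2^{O(K^2\log(EK))}$ elements. The construction takes time polynomial in
  the size of its input and output, and it has the following properties.
  \begin{enumerate}
  \item If $K$ items, one of each player, are restrictions of a single
    assignment, then their sets partition the elements.
  \item If $Y$ is a scattered set of at most $K$ items, then the sets $S_y$
    with $y\in Y$ cover at most a $1-\frac1e+\frac{2h+2}{t}$ fraction of the
    elements.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Consider the complete $b$-ary tree of height $h$ whose $t$ leaves are the
  points of $\F^h$. A node $u$ of height $j$ fixes the first $h-j$
  coordinates, and its children are indexed by the value of the next one. An
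  $h$-flat $\varphi$ restricts to a $j$-flat $\varphi_u$ on the leaves below
  $u$. If $o(y)\in[\varphi_u]$, then the \emph{label} of $y$ at $u$ is the
  restriction of $y$ to $R_{\varphi_u}$. We write it as a string
  $\lambda_0\lambda_1\cdots$ of at most $E$ bits, using a fixed order of the
  variables.

  Let $Q$ be the least power of $b$ with $Q\ge EK^2t^2$, and fix a surjective
  $\F$-linear map $\pi\colon\F_Q\to\F$. A \emph{seed} consists of a point
  $\alpha\in\F_Q$ and, for each internal node $u$, a polynomial $g_u$ over
  $\F_Q$ of degree less than $K$. It assigns to a label $\lambda$ at $u$ the
  \emph{pointer} $\pi(g_u(\sum_l\lambda_l\alpha^l))$, which names a child of
  $u$.

  The elements of our instance are the pairs of an $h$-flat $\varphi$ and a
  seed. There are at most $K^{h+1}Q^{Kt}$ of them. Such a pair belongs to
  $S_y$ if there is a leaf $x$ with $\varphi(x)=o(y)$ such that, at every
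  proper ancestor of $x$, the pointer of the label of $y$ leads toward $x$.

  For the first claim, fix an element. At each node the given items have a
  common label, and hence a common pointer. These pointers lead from the root
  to a unique leaf $x$. The element lies in the set of the player $\varphi(x)$
  and in none of the other $K-1$ sets.

  For the second claim, fix $Y$ and $\varphi$, and draw the seed. There are
  fewer than $t$ internal nodes, and at each of them the items of $Y$ have at
  most $K$ labels. With probability at least $1-tK^2E/Q\ge1-1/t$, distinct
  labels at the same node always have distinct values
  $\sum_l\lambda_l\alpha^l$. Fix such an $\alpha$. The pointers of all the
  distinct pairs of a node and a label are then independent and uniform.

  Let $u$ be a node of height $j$, and let $C$ be a class of $\varphi_u$. Let
  $q(C)$ be the probability that there is no occurrence $(x,y)\in C$ for which
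  the pointers of $y$ lead from $u$ down to $x$. If $u$ is a leaf, then
  $q(C)=0$. Otherwise all members of $C$ use the same pointer at $u$. By
  monotonicity, the members of $C$ below a given child form a union of classes
  of that child. Also by monotonicity, members of different classes of the
  child have different labels there and at every lower node. So they use
  disjoint sets of pointers, and
  \[
    q(C)=\frac1b\sum_{u'\text{ child of }u}\
    \prod_{\substack{C'\subseteq C\\ C'\text{ class of }\varphi_{u'}}}q(C').
  \]
  Define $\err(C)=0$ at the leaves. At height $j\ge1$ put
  \[
    \err(C)=2b^{2-2j}s(C)+\frac1b\sum_{C'}\err(C'),
  \]
  where $C'$ ranges over the classes of the children of $u$ that are contained
  in $C$. We claim that
  \begin{equation}\label{eq:induction}
    q(C)\ge(1-b^{-j})^{|C|}-\err(C).
  \end{equation}
  This is clear for $j=0$. For the inductive step we use the following simple
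  fact. If $p_l,p'_l\in[0,1]$, $\epsilon_l\ge0$, and $p_l\ge p'_l-\epsilon_l$
  for all $l$, then $\prod_lp_l\ge\prod_lp'_l-\sum_l\epsilon_l$. Let
  $c_1\ge\cdots\ge c_b$ be the numbers of members of $C$ below the children of
  $u$. The fact and the inductive assumption give
  \[
    q(C)\ge\frac1b\sum_{l=1}^b(1-b^{1-j})^{c_l}-\frac1b\sum_{C'}\err(C').
  \]
  Since $|C|-c_1\le s(C)$, Lemma~\ref{lem:node} with $\xi=b^{-j}$
  proves~\eqref{eq:induction}.

  The classes of the root also use disjoint sets of pointers. So the element
  is uncovered with probability $\prod_Cq(C)$, where $C$ ranges over these
  classes. Let $\nu(\varphi)$ be the number of occurrences in $\varphi$.
  Applying the fact once more and unfolding the definition of $\err$, we see
  that this probability is at least
  \[
    \Bigl(1-\frac1t\Bigr)^{\nu(\varphi)}
    -\sum_{j=1}^h2b^{2-2j}\cdot\frac1{b^{h-j}}
    \sum_{u\text{ of height }j}s(\varphi_u).
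  \]
  Now we average over $\varphi$. We have $\Ex\nu(\varphi)=t|Y|/K\le t$. By
  Jensen's inequality, the first term has mean at least
  $(1-\frac1t)^t\ge\frac1e-\frac1t$. There are $b^{h-j}$ nodes of height $j$,
  and for each of them $\varphi_u$ is a random $j$-flat. As $Y$ is scattered,
  the subtracted sum has mean at most
  $\sum_{j=1}^h2b^{2-2j}b^{2j-h-2}=2h/t$. We lose a further $1/t$ for the
  excluded values of $\alpha$. Altogether, at least a
  $\frac1e-\frac{2h+2}t$ fraction of the elements is uncovered.
\end{proof}

\section{Lower Bounds}\label{sec:bounds}

It remains to choose the parameters. The reduction has gap
$\delta=\Theta(b^{-h})$, and it compresses the formula by a factor of about
$b^{k-h-7}=\Theta(\delta K/b^7)$. The loss $b^7=K^{7/k}$ is an arbitrarily
small power of $K$ when $k$ is large.

\begin{theorem}\label{thm:main}
  Assume Almost ETH. Let $a,\gamma>0$ satisfy $a+\gamma<1$, and let $c\ge1$.
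  No algorithm with running time $2^{K^c}|I|^{O(K^{1-a-\gamma})}$
  distinguishes, for all sufficiently large $K$, between MaxCover instances in
  which
  \begin{enumerate}
  \item some $K$ sets partition the elements, and those in which
  \item every solution covers less than a $1-\frac1e+K^{-a}$ fraction of the
    elements.
  \end{enumerate}
  In particular, no algorithm with this running time has ratio
  $1-\frac1e+K^{-a}$.
\end{theorem}
\begin{proof}
  Suppose that such an algorithm exists. Choose positive integers $h$ and $k$
  with $a<h/k$ and $(h+8)/k\le a+\gamma$. Then $k>h+8$. Take $\varepsilon_0$
  from Theorem~\ref{thm:system}, and put
  $\varepsilon=\min(\varepsilon_0,\frac1{2ck})$. Given a formula with a
  sufficiently large number $L$ of clauses, pick a prime $b$ with
  $L^\varepsilon/2\le b\le L^\varepsilon$. Apply Theorem~\ref{thm:system} and
  then Theorem~\ref{thm:tree}. We may take $\varepsilon_0$ so small that
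  $K^3\le L$. Then both the running time and the size of the resulting
  instance $I$ are $2^{O(\ell)}$.

  If the formula is satisfiable, then $I$ is of the first kind. Otherwise it
  is of the second kind, because $(2h+2)b^{-h}<K^{-a}$ for large $b$. We have
  $K^c\le\sqrt L$ and $K^{1-a-\gamma}\le b^{k-h-8}$. So the algorithm decides
  satisfiability in time
  \[
    2^{\sqrt L}\cdot2^{O(\ell\,b^{k-h-8})}
    =2^{L^{1-\varepsilon}\polylog(L)},
  \]
  which contradicts Almost ETH.
\end{proof}

The same bound holds if every element must lie in at least $p$ sets, for any
constant $p$. Indeed, we can reject the instance if some element lies in no
set, and otherwise repeat each set $p$ times. Skowron and Faliszewski asked
whether this variant has an FPT approximation scheme. Under Almost ETH, it
does not even admit ratio $1-\frac1e+K^{-1+\gamma}$ in time
$2^{\poly(K)}\poly(|I|)$. Table~\ref{tab:summary} compares
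Theorems~\ref{thm:upper} and~\ref{thm:main}.

\begin{table}[t]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|l|l}
    running time & achievable gain $\delta$~\cite{SF} & impossible gain $\delta$\\
    \hline
    $\poly(|I|)$ & $C/K$, for every constant $C$ & $K^{-1+\gamma}$\\
    $2^{\poly(K)}\poly(|I|)$ & $C/K$, for every constant $C$ & $K^{-1+\gamma}$\\
    $2^{\poly(K)}|I|^{O(K^{\sigma})}$, $0<\sigma<1$ & $K^{\sigma-1}$ & $K^{\sigma-1+\gamma}$
  \end{tabular}
  \caption{\label{tab:summary}Approximating MaxCover with ratio
    $1-\frac1e+\delta$. The last column assumes Almost ETH and holds for every
    sufficiently small constant $\gamma>0$.}
\end{table}

Next we consider clustering. In metric $K$-median we open $K$ of the given
facilities so as to minimize the total distance from the clients to their
nearest open facilities. In $K$-means the distances are squared. Cohen-Addad
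et al.~\cite{CGKLL} approximate these problems within $1+\frac2e+\epsilon$ and
$1+\frac8e+\epsilon$, respectively, in time $(K/\epsilon)^{O(K)}\poly(|I|)$.
Going even slightly below these constants is expensive.

\begin{corollary}
  Under the assumptions of Theorem~\ref{thm:main}, no algorithm with running
  time $2^{K^c}|I|^{O(K^{1-a-\gamma})}$ approximates metric $K$-median within
  $1+\frac2e-K^{-a}$, or metric $K$-means within $1+\frac8e-K^{-a}$.
\end{corollary}
\begin{proof}
  We use the reduction of Guha and Khuller~\cite{GK}. The elements are the
  clients and the sets are the facilities. A client is at distance $1$ from
  the sets that contain it and at distance $3$ from the others. All remaining
  distances between distinct points are $2$. In the first case of
  Theorem~\ref{thm:main}, both optimal costs equal $|N|$. In the second case
  they exceed $(1+\frac2e-2K^{-a})|N|$ and $(1+\frac8e-8K^{-a})|N|$,
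  respectively. To absorb the factors $2$ and $8$, apply the theorem with
  $a+\gamma/2$ and $\gamma/2$ in place of $a$ and $\gamma$.
\end{proof}

Finally, consider constraint satisfaction instances with $K$ variables and one
binary constraint for each pair of variables. If such an instance is
satisfiable, then a $\delta$ fraction of the constraints can be satisfied in
time $|I|^{O(\lceil\delta K\rceil)}$. It suffices to guess the values of
$\lceil\delta K\rceil$ variables and to give every other variable a value
compatible with them. This is essentially optimal too. The result extends the
$K^{1-o(1)}$ gap of Dinur and Manurangsi~\cite{DM} to a tight trade-off with
the running time.

\begin{corollary}
  Under the assumptions of Theorem~\ref{thm:main}, no algorithm with running
  time $2^{K^c}|I|^{O(K^{1-a-\gamma})}$ distinguishes satisfiable instances of
  this kind from those in which every assignment satisfies less than a
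  $K^{-a}$ fraction of the constraints.
\end{corollary}
\begin{proof}
  Take the local system from the proof of Theorem~\ref{thm:main}. If some
  player has no item, then the formula is unsatisfiable. Otherwise let the
  players be the variables and let their items be the values. Each constraint
  requires two items to agree wherever both are defined. A satisfiable formula
  gives a satisfiable instance.

  Suppose that the formula is unsatisfiable and that a choice $Y$ of one item
  per player satisfies a fraction $p$ of the constraints. Two distinct
  positions of a random $1$-flat $\varphi$ hold independent players. Hence the
  occurrence at any given position lies in a class of size at least two with
  probability at least $p$. Such a class $C$ has surplus $|C|-1\ge|C|/2$, so
  $\Ex s(\varphi)\ge pb/2$. Since $Y$ is scattered, we get
  $p<2b^{-h-1}<K^{-a}$. The running time is bounded as before.
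\end{proof}

\section{Conclusions}

We have shown that, under Almost ETH, the exponent needed to approximate
MaxCover with ratio $1-\frac1e+K^{-a}$ is $K^{1-a\pm o(1)}$, for every
$0<a<1$. Thus enumeration followed by the greedy algorithm is essentially
optimal along this whole range, and polynomial time cannot improve the
second-order term of the greedy algorithm by any fixed power of $K$.

Two questions remain. The first is whether the factor $2^{\poly(K)}$ can be
replaced by an arbitrary computable function, assuming only
$\mathrm{FPT}\ne\mathrm{W[1]}$. Already for constant $\delta$ this amounts to
proving the Parameterized Inapproximability Hypothesis~\cite{KLM}. The second
concerns the factor $K^{o(1)}$ between the two bounds. For example, we do not
know whether ratio $1-\frac1e+\Omega(\frac{\log K}{K})$ can be achieved in
polynomial time.

\end{document}
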